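\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sG}{\mathsf{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Length orthospectrum rigidity for convex bodies on flat tori}
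\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a convex body in a flat torus can be recovered from the lengths of the geodesics that leave it orthogonally and end at a given point. For an open and dense set of smooth bodies, in every dimension, we prove that these lengths determine the body, the torus and their relative position. For real analytic bodies, they always determine the shape in dimensions $2$ and $3$, and they do so in every dimension unless the body is a union of leaves of a nontrivial equidistant partition of $\R^d$. In these cases we classify all isospectral pairs. Exceptions do occur: for each $d\geq 8$, we construct two noncongruent analytic convex bodies with the same orthospectrum on the standard torus.
\end{abstract}

\maketitle

\section{Introduction}

Dang, L\'eautaud and Rivi\`ere~\cite{DLR} studied the lengths of the geodesics of a flat torus that are orthogonal to two convex bodies. From these lengths they recovered a finite list of numbers, the intrinsic volumes. This article takes up the inverse problem behind their result: do the lengths determine the shape? We first give the geometric answers, and we postpone the analytical mechanism to Section~\ref{s:analytic}. Our conventions are as follows.

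\begin{defi}
A nonempty compact convex set $K\subset\R^d$, $d\geq2$, is a \emph{smooth} (resp. \emph{analytic}) \emph{body} if its support function $h(\theta)=\max_{y\in K}y\cdot\theta$ is $C^\infty$ (resp. real analytic) on the unit sphere. A \emph{lattice} is a translate of a discrete subgroup of rank $d$ of $\R^d$. A \emph{pair} $(K,\Gamma)$ consists of a smooth body and a lattice. Two bodies, or two pairs, are \emph{congruent} if an isometry of $\R^d$ maps one to the other.
\end{defi}

This includes points, and all convex sets whose boundary is smooth (resp. analytic) and positively curved. The \emph{length orthospectrum} of a pair is the multiplicity function
\begin{equation}\label{e:mult}
\boxed{m_{K,\Gamma}(\ell):=\sharp\{\gamma\in\Gamma:\ \dist(\gamma,K)=\ell\},\qquad \ell>0.}
\end{equation}
If $\Gamma=\gamma_0+\Gamma_0$ with $\Gamma_0$ a subgroup, it counts the geodesics of length $\ell$ in $\R^d/\Gamma_0$ that leave $K$ along an outward normal and end at $\gamma_0$. The case of two bodies is no more general: the orthogeodesics that leave $K_1$ and enter $K_2$ are counted by $m_{K_1-K_2,\Gamma_0}$, see~\cite[App.~A]{DLR}.

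We call two pairs \emph{isospectral} if their functions~\eqref{e:mult} agree for all large $\ell$. Equivalently, the Epstein zeta functions, or the Poincar\'e series, of~\cite{DLR} agree up to finitely many terms. The number of lengths below $T$ grows like a multiple of $T^d$, so isospectral pairs have the same dimension. We do not assume that they live on the same torus.

\subsection{Rigidity of generic smooth bodies}

We give the set of smooth bodies the $C^\infty$ topology of support functions.

\begin{theo}[Generic rigidity]\label{t:generic}
For every $d\geq2$, there is an open and dense set $\mathcal G$ of smooth bodies of $\R^d$ with the following property. If $K\in\mathcal G$ and if $\Gamma$ is any lattice, then every pair isospectral to $(K,\Gamma)$ is congruent to $(K,\Gamma)$.
\end{theo}

The set $\mathcal G$ is given by two explicit conditions in \S\ref{ss:generic}. The second pair is arbitrary: it need not be generic, nor close to the first one.

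\begin{rema}
Some smooth bodies have to be excluded. Take $\Gamma=\Z^2$ and $h=1+\beta_1+\beta_2$, where $\beta_1,\beta_2$ are small bumps supported near the angles $0$ and $\pi/4$. Rotating $\beta_2$ by $\pi/2$ changes the shape of $K$. It does not change~\eqref{e:mult}, because it exchanges two angular sectors by a symmetry of $\Z^2$.
\end{rema}

\subsection{Rigidity of analytic bodies}

Analyticity forbids such cutting and pasting, but symmetries still produce isospectral pairs. Let $G_K$ be the group of isometries of $\R^d$ that preserve $K$.

\begin{defi}
A pair is \emph{Sunada equivalent} to $(K,\Gamma)$ if it is congruent to a pair $(K,\widetilde\Gamma)$ such that each orbit of $G_K$ contains as many points of $\widetilde\Gamma$ as of $\Gamma$.

The body $K$ is \emph{foliated} if it is a union of members of a partition of $\R^d$ into compact smooth submanifolds, possibly disconnected, which are pairwise equidistant and not all finite.
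\end{defi}

Here equidistant means that the distance to each member is constant on each other member. A body with infinitely many symmetries is foliated by the orbits of $G_K$. Our main result is the following classification.

\begin{theo}[Analytic rigidity]\label{t:analytic}
Let $K\subset\R^d$ be an analytic body and let $\Gamma$ be a lattice. Suppose that $d\leq3$, or that $K$ is not foliated. Then a pair $(K',\Gamma')$ is isospectral to $(K,\Gamma)$ if and only if it is Sunada equivalent to $(K,\Gamma)$.

In particular, $K'$ is then congruent to $K$. If moreover $G_K$ is trivial, the two pairs are congruent.
\end{theo}

Again, $K'$ is only assumed to be smooth. The proof also gives a criterion that can be checked at a single point: the conclusion holds as soon as the principal radii of curvature of $K$ are somewhere distinct with linearly independent differentials.

\begin{rema}
Sunada equivalent pairs may live on nonisometric tori. Let $K=-K\subset\R^2$ and
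$$\Gamma=(\tfrac14,0)+\Z^2,\qquad \Gamma'=(\tfrac14,0)+\Z(1,0)+\Z(\tfrac12,1).$$
Both $\Gamma\sqcup(-\Gamma)$ and $\Gamma'\sqcup(-\Gamma')$ are equal to $(\frac14+\frac12\Z)\times\Z$, so $(K,\Gamma)$ and $(K,\Gamma')$ are Sunada equivalent.
\end{rema}

\subsection{Isospectral bodies of different shapes}

In high dimension, foliated bodies are a true exception.

\begin{theo}[Nonrigidity]\label{t:example}
For every $d\geq8$, there are noncongruent analytic bodies $K,K'\subset\R^d$, arbitrarily close to the unit ball, such that
$$\sharp\{\gamma\in\Z^d:\dist(\gamma,K)\leq T\}=\sharp\{\gamma\in\Z^d:\dist(\gamma,K')\leq T\}\quad\text{for all }T\geq0.$$
\end{theo}

We do not know whether the shape of a foliated analytic body is always determined when $4\leq d\leq7$.

\subsection{Related results}

\subsubsection{Comparison with the zeta functions of convex bodies}
The closest earlier work is~\cite{DLR}, where the intrinsic volumes $V_0(K),\dots,V_{d-1}(K)$ appear as residues of the Epstein zeta function. It also describes the singularities of the Poincar\'e series on the imaginary axis, which lie at the frequencies of the torus. For analytic bodies, Dang, Guedes Bonthonneau, L\'eautaud and Rivi\`ere~\cite{DGLR} continued this series across the axis. The coefficients at a singularity depend on the local geometry of $K$, but only through oscillating sums over all the dual lattice vectors of a given length. Our task is to separate the terms of these sums. We are not aware of an earlier result that recovers the shape of a nonspherical body from~\eqref{e:mult}.

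\subsubsection{Relation with inverse spectral geometry}
Our question is an analogue of Kac's~\cite{Kac}. When $K$ is a point of $\Gamma$, it is the isospectral problem for flat tori. That problem has a positive answer up to dimension $3$ and a negative one from dimension $4$ on, the first example being Milnor's~\cite{Milnor}; see the survey~\cite{NRR}. Theorem~\ref{t:generic} shows that the ambiguity disappears in every dimension once the point is replaced by a generic body. Counting points in the orbits of a group is the principle of Sunada's construction~\cite{Sunada}, and Theorem~\ref{t:analytic} is a converse to it in our setting.

\subsubsection{Orthospectrum rigidity in hyperbolic geometry}
For hyperbolic surfaces with geodesic boundary, Masai and McShane~\cite{MM} found nonisometric examples with equal orthospectra and proved a finiteness theorem. Le Quellec~\cite{LQ} proved generic rigidity. There the unknown varies in a space of finite dimension, while here it is a function on the sphere.

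\subsubsection{Equidistant partitions}
The partitions in the definition of a foliated body are called manifold submetries. We use their algebraic description by Mendes and Radeschi~\cite{MR1,MR2}, and we adapt a focal point argument from~\cite{GW,AR}. The bodies of Theorem~\ref{t:example} are unions of fibers of the quaternionic Hopf map. We tell them apart with the classical trace invariant of Clifford systems~\cite{FKM,Radeschi}.

\section{Analytical results: weighted orthospectra}\label{s:analytic}

\subsection{Lifting the problem to the sphere of normals}\label{ss:setup}

Set $n=d-1$ and let $S$ be the unit sphere of $\R^d$, with its connection $\nabla$ and its Laplacian $\Delta\leq0$. For $u\in C^\infty(S)$, put $R_u=\nabla^2u+u\Id$. Given a smooth body $K$, we extend $h$ to $\R^d$ as a homogeneous function of degree one and we write
$$R=R_h,\qquad\rho=\tr R,\qquad J_t=\det(t+R),\qquad\Phi(t,\theta)=\nabla h(\theta)+(h(\theta)+t)\theta .$$
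The eigenvalues of $R(\theta)\geq 0$ are the principal radii of curvature at the point with outward normal $\theta$. The map $\Phi$ is a diffeomorphism from $(0,\infty)\times S$ onto $\R^d\setminus K$. We denote its inverse by $y\mapsto(t(y),\theta_y)$, so that $t(y)=\dist(y,K)$. For $t>0$, we also introduce the symmetric operator on $S$
$$L_tu=J_t^{-1/2}\dv\big(J_t(t+R)^{-2}\nabla(J_t^{-1/2}u)\big)-J_t^{-1/2}(\partial_t^2J_t^{1/2})\,u .$$
For $\Gamma=\gamma_0+\Gamma_0$, the Poisson formula reads
\begin{equation}\label{e:poisson}
\sum_{\gamma\in\Gamma}\delta_\gamma(y)=\sum_{\xi\in\Gamma^*}c_\xi e^{i\xi\cdot y},\qquad c_\xi=\frac{e^{-i\xi\cdot\gamma_0}}{\operatorname{Vol}(\R^d/\Gamma_0)},\qquad \Gamma^*=\{\xi:\xi\cdot\Gamma_0\subset2\pi\Z\}.
\end{equation}

To compare $(K,\Gamma)$ with a second pair $(K',\Gamma')$, we take a second copy $S'$ of the sphere and we work on $\Sigma=S\sqcup S'$. On $S'$, the symbols $R,\rho,J_t,L_t$ refer to $K'$, and we add a prime when this helps. The normals and frequencies of the second pair are always regarded as points of $S'$. For $a\in C^\infty(\Sigma)$ and $\ell,\lambda>0$, set
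\begin{align*}
\mu_\ell(a)&=\sum_{\gamma\in\Gamma,\ t(\gamma)=\ell}(J_\ell^{-1/2}a)(\theta_\gamma)-\sum_{\gamma'\in\Gamma',\ t'(\gamma')=\ell}(J_\ell^{-1/2}a)(\theta_{\gamma'}),\\
\nu_\lambda(a)&=\sum_{\xi\in\Gamma^*,\ |\xi|=\lambda}c_\xi e^{ih(\xi)}a(\xi/\lambda)-\sum_{\xi\in\Gamma'^*,\ |\xi|=\lambda}c'_\xi e^{ih'(\xi)}a(\xi/\lambda).
\end{align*}
All these sums are finite. Our central object is the vector space
$$\boxed{W=\{a\in C^\infty(\Sigma):\ \mu_\ell(a)=0\text{ for all }\ell>0\}.}$$

\subsection{A duality between lengths and frequencies}

Isospectrality says that $\mu_\ell(J_\ell^{1/2})=0$ for large $\ell$. By passing from lengths to frequencies and back, we show that the two occurrences of $\ell$ can be varied independently.

\begin{theo}\label{t:duality}
Suppose that the two pairs are isospectral. Then:
\begin{enumerate}
\item $a\in W$ if and only if $\nu_\lambda(a)=0$ for all $\lambda>0$;
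\item $W$ contains $1$, $\rho$, and $J_s^{1/2}$ for every $s>0$;
\item $W$ is stable under $\Delta$, and under $L_t$ for every $t>0$;
\item $c_0=c_0'$, and $\int_S\rho a=\int_{S'}\rho a$ for every $a\in W$.
\end{enumerate}
\end{theo}

\subsection{Matching the curvatures}

As a function of $s$, $J_s(\theta)^{1/2}$ branches exactly at the points of $-Z(\theta)$, where
$$Z(\theta)=\{\text{eigenvalues of }R(\theta)\text{ of odd multiplicity}\}.$$
Terms with different branch points cannot cancel, and this turns the linear statement above into a nonlinear one. Let $\cZ$ be the set of real functions $b\in C^\infty(\Sigma)$ such that $b(\theta)=b(\tilde\theta)$ whenever $\theta,\tilde\theta\in\Sigma$ satisfy $Z(\theta)=Z(\tilde\theta)$. Let $\cA$ be the smallest real algebra that contains $\cZ$ and is stable under the brackets
$$B_k(a,b)=\langle R^k\nabla a,\nabla b\rangle,\qquad k\geq0.$$

\begin{theo}\label{t:matching}
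Suppose that the two pairs are isospectral. Then $\cA\subset W$, and there is a bijection $\gamma\mapsto\gamma'$ from $\Gamma\setminus K$ to $\Gamma'\setminus K'$ such that
$$t(\gamma)=t'(\gamma')\quad\text{and}\quad b(\theta_\gamma)=b(\theta_{\gamma'})\quad\text{for all }b\in\cA.$$
\end{theo}

In particular, the lengths alone determine the principal curvatures at the foot of each orthogeodesic, provided that these curvatures are distinct.

\subsection{Organization of the article}
Section~\ref{s:background} collects classical facts. Theorems~\ref{t:duality} and~\ref{t:matching} are proved in Sections~\ref{s:oscillatory} and~\ref{s:branch}. In Section~\ref{s:foliated}, we show that an analytic body whose curvature invariants fail to give local coordinates is foliated. Section~\ref{s:proofs} contains the proofs of the two rigidity theorems, and Section~\ref{s:example} constructs the examples.

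\subsection{Comments on generalizations}
The article~\cite{DLR} allows any orientations $\sigma_1,\sigma_2\in\{\pm\}$ of the two bodies. This amounts to taking $h(\theta)=\sigma_1h_{K_1}(\sigma_1\theta)-\sigma_2h_{K_2}(\sigma_2\theta)$. Adding a large constant makes $h$ a support function and shifts all the large lengths by that constant, so our results apply to these orthospectra too. We do not treat the Finsler metrics considered in~\cite{DLR}.

\section{Background on convex and differential geometry}\label{s:background}

\subsection{Normal coordinates}
We refer to~\cite[\S2.5]{Schneider} for support functions. The tensor $\nabla R_u$ is totally symmetric (Codazzi equation). One has $\tr R_u=(\Delta+n)u$, which vanishes exactly when $u$ is the restriction of a linear form. Hence
\begin{equation}\label{e:christoffel}
\text{$\rho$ determines $K$ up to translation.}
\end{equation}
In the coordinates $(t,\theta)$, the Euclidean metric is $dt^2+|(t+R)d\theta|^2$. Therefore $dy=J_t\,dt\,d\theta$, the Euclidean gradient of $t(y)$ is $\theta_y$, and
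\begin{equation}\label{e:laplacian}
\Delta_{\R^d}(J_t^{-1/2}U)=J_t^{-1/2}(\partial_t^2+L_t)U
\end{equation}
for every smooth function $U(t,\theta)$. For large $t$, we have convergent expansions in powers of $1/t$,
\begin{equation}\label{e:expansions}
J_t^{1/2}=t^{n/2}\Big(1+\frac{\rho}{2t}+\cdots\Big),\qquad L_t=t^{-2}\Big(\Delta-\frac{n(n-2)}4\Big)+\cdots .
\end{equation}
The change of variables $(1/t,\theta)\mapsto(1/|y|,y/|y|)$ extends to a diffeomorphism near $1/t=0$. In particular $t(y)-|y|$ is bounded and $\theta_y-y/|y|\to0$ at infinity. It follows that the normals $\theta_\gamma$ with $0<t(\gamma)\leq T$ equidistribute on $S$ as $T\to\infty$.

\subsection{Spherical harmonics}
Let $u_k$ be the component of degree $k$ of a function $u$ on $S$ or $\Sigma$, and put $\omega_k=k+\frac{n-1}2$. Then $(\omega_0^2-\Delta)u_k=\omega_k^2u_k$. The function $u$ is analytic if and only if $\|u_k\|_{L^2}$ decays exponentially~\cite{Seeley}.

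\begin{lemm}\label{l:harmonics}
Let $u$ be analytic and let $\Lambda$ be a distribution such that $\Lambda(\Delta^ju)=0$ for all $j\geq0$. Then $\Lambda(u_k)=0$ for all $k$.
\end{lemm}
\begin{proof}
The numbers $\Lambda(u_k)$ decay exponentially, so $\tau\mapsto\sum_k\Lambda(u_k)\cos(\omega_k\tau)$ is analytic on $\R$. All its derivatives vanish at $0$. Hence it is zero, and so are its Fourier coefficients.
\end{proof}

\subsection{Laplacian algebras}
The next statement combines~\cite[Th.~A]{MR1} and~\cite[Th.~A]{MR2}.

\begin{theo}[Mendes--Radeschi]\label{t:MR}
Consider a unital algebra of real polynomials on $\R^d$ that contains $|y|^2$ and is stable under $\Delta_{\R^d}$. Its common level sets are smooth submanifolds, possibly disconnected, and they are pairwise equidistant.
\end{theo}

\section{Oscillatory integrals and proof of Theorem~\ref{t:duality}}\label{s:oscillatory}

A \emph{weight} of order $m\in\R$ is a smooth function $U$ on $(0,\infty)\times\Sigma$ such that $t^{-m}U$ is a smooth function of $(1/t,\theta)$ up to $1/t=0$. Its \emph{coefficients} are the functions $U_j$ in the expansion $U\sim\sum_{j\geq0}t^{m-j}U_j$. For $\lambda\geq0$, set
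$$I_\lambda[U](t)=\sum_{\xi\in\Gamma^*,\,|\xi|=\lambda}c_\xi\int_Se^{i\xi\cdot\Phi(t,\theta)}J_t^{1/2}U\,d\theta-\sum_{\xi\in\Gamma'^*,\,|\xi|=\lambda}c'_\xi\int_{S'}e^{i\xi\cdot\Phi'(t,\theta)}J_t^{1/2}U\,d\theta .$$
For $\lambda>0$, the phase $t\,\xi\cdot\theta$ has the two nondegenerate critical points $\pm\xi/\lambda$, and $\xi\cdot\Phi(t,\xi/\lambda)=h(\xi)+\lambda t$. Stationary phase~\cite[Th.~7.7.5]{Hormander} gives, as $t\to\infty$,
\begin{equation}\label{e:stationary}
I_\lambda[U](t)\sim\sum_\pm e^{\pm i\lambda t}\sum_{j\geq0}\alpha_j^\pm t^{m-j},\qquad\alpha_0^+=(2\pi/\lambda)^{n/2}e^{-i\pi n/4}\nu_\lambda(U_0).
\end{equation}
Similarly, $I_0[U]$ has an expansion in the powers $t^{m+n/2-j}$. We fix a nonzero function $\psi\in C_c^\infty((1,2))$ with $\psi\geq0$.

\subsection{From lengths to frequencies}
The first lemma is a weighted form of the analysis of singularities in~\cite{DLR}.

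\begin{lemm}\label{l:forward}
Let $U$ be a weight such that $\mu_\ell(U(\ell,\cdot))=0$ for all large $\ell$. Then $I_\lambda[U](t)=O(t^{-\infty})$ for every $\lambda\geq0$.
\end{lemm}
\begin{proof}
Fix $\lambda$ and a sign. Through $\Phi$ and $\Phi'$, the expression $e^{\mp i\lambda t}\psi(t/T)J_t^{-1/2}U$ defines two functions $F_T,F_T'\in C_c^\infty(\R^d)$. By assumption, $\sum_\Gamma F_T=\sum_{\Gamma'}F_T'$ for large $T$. Apply~\eqref{e:poisson} to both sides.

In $\int F_T(y)e^{i\xi\cdot y}dy$, put $y=Tz$. The variable $z$ stays in a fixed annulus, on which $t(Tz)/T$ is bounded in $C^\infty$ and the amplitude is $O(T^{m-n/2})$ in $C^\infty$. The phase is $T$ times a function with gradient $\xi\mp\lambda\theta_{Tz}$. If $|\xi|\neq\lambda$, the norm of this gradient is at least $\big||\xi|-\lambda\big|\geq c(1+|\xi|)$, because $\Gamma^*$ is discrete. By nonstationary phase~\cite[Th.~7.7.1]{Hormander}, such a term is $O(T^{-N}(1+|\xi|)^{-N})$ for all $N$. Summing these bounds, we are left with
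$$\int\psi(t/T)e^{\mp i\lambda t}I_\lambda[U](t)\,dt=O(T^{-\infty}).$$
For $\lambda>0$, \eqref{e:stationary} shows that the left side has the expansion $\sum_j\alpha_j^\pm T^{m-j+1}\int\psi(s)s^{m-j}ds$. All these integrals are positive, so every $\alpha_j^\pm$ vanishes. The case $\lambda=0$ is identical.
\end{proof}

\subsection{From frequencies to lengths}

\begin{lemm}\label{l:backward}
If $\nu_\lambda(a)=0$ for all $\lambda>0$, then $a\in W$.
\end{lemm}
\begin{proof}
Fix $\ell>0$. Multiply $\nu_\lambda(a)$ by $e^{i\ell\lambda}\lambda^{-n/2}\psi(\lambda/T)$, sum over $\lambda$, and apply~\eqref{e:poisson}. We find that the quantity
$$\sum_{\gamma\in\Gamma}\int_{\R^d}e^{i(h(\xi)+\ell|\xi|-\gamma\cdot\xi)}|\xi|^{-n/2}\psi(|\xi|/T)\,a(\xi/|\xi|)\,d\xi$$
is the same for the two pairs. The gradient of the phase is $\Phi(\ell,\xi/|\xi|)-\gamma$. If $\dist(\gamma,K)\neq\ell$, its norm is at least $c(1+|\gamma|)$. As above, these terms add up to $O(T^{-\infty})$.

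Now let $\gamma=\Phi(\ell,\theta_\gamma)$. In polar coordinates, the corresponding term is
$$\int_0^\infty\psi(r/T)r^{n/2}\int_Se^{irp(\theta)}a(\theta)\,d\theta\,dr,\qquad p(\theta)=\big(h(\theta)-\Phi(0,\theta_\gamma)\cdot\theta\big)+\ell(1-\theta_\gamma\cdot\theta).$$
Since $\Phi(0,\theta_\gamma)\in K$, we have $p\geq0$. The only zero of $p$ is $\theta_\gamma$, where its Hessian is $\ell+R(\theta_\gamma)$. Away from $\theta_\gamma$, integration by parts in $r$ gives $O(T^{-\infty})$. Near $\theta_\gamma$, stationary phase in $\theta$ gives
$$(2\pi)^{n/2}e^{i\pi n/4}(J_\ell^{-1/2}a)(\theta_\gamma)\,T\int\psi+O(1).$$
Comparing the coefficients of $T$ for the two pairs yields $\mu_\ell(a)=0$.
\end{proof}

\begin{lemm}\label{l:coefficients}
If $I_\lambda[U](t)=O(t^{-\infty})$ for all $\lambda>0$, then all the coefficients of $U$ lie in $W$.
\end{lemm}
\begin{proof}
By~\eqref{e:stationary} and Lemma~\ref{l:backward}, $U_0\in W$. Lemma~\ref{l:forward} then applies to $t^mU_0$. Hence the weight $U-t^mU_0$, of order $m-1$, satisfies the same hypothesis as $U$, and we can iterate.
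\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:duality}]
Item (1) follows from Lemma~\ref{l:forward} with $U=a$, from~\eqref{e:stationary} and from Lemma~\ref{l:backward}.

By isospectrality, Lemma~\ref{l:forward} applies to $U=J_t^{1/2}$. By Lemma~\ref{l:coefficients}, its coefficients lie in $W$, and the first two are $1$ and $\rho/2$. Since~\eqref{e:expansions} converges, $\mu_\ell(J_s^{1/2})=0$ for large $s$, and then for all $s>0$ by analyticity in $s$. This proves (2).

Let $a\in W$. Then $I_\lambda[a]=O(t^{-\infty})$. Each derivative of $I_\lambda[a]$ is $O(t^{n/2})$, so by interpolation each derivative is $O(t^{-\infty})$. By~\eqref{e:laplacian}, the function $J_t^{1/2}e^{i\xi\cdot\Phi}$ is annihilated by $\partial_t^2+L_t+|\xi|^2$. As $L_t$ is symmetric,
$$I_\lambda[L_ta]=-(\partial_t^2+\lambda^2)I_\lambda[a]=O(t^{-\infty}).$$
Thus the coefficients of the weight $L_ta$ lie in $W$. The leading one gives $\Delta a\in W$, and summing them as before gives $L_ta\in W$ for all $t>0$. This proves (3).

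Finally, $c_0\int_SJ_t^{1/2}a-c_0'\int_{S'}J_t^{1/2}a=I_0[a]=O(t^{-\infty})$. For $a=1$, the leading term gives $c_0=c_0'$. For general $a\in W$, the second term gives the rest of (4).
\end{proof}

\section{Branch points and proof of Theorem~\ref{t:matching}}\label{s:branch}

\subsection{An algebra of multipliers}
\begin{proof}[Proof of Theorem~\ref{t:matching}]
Let $\cM$ be the vector space of families $(u_s)_{s>0}$ of elements of $W$ that have the form
$$u_s=J_s^{1/2-N}\sum_{j=0}^Ms^jp_j,\qquad M,N\in\Z_{\geq0},\quad p_j\in C^\infty(\Sigma).$$
Differential operators on $\Sigma$ preserve this form. By Theorem~\ref{t:duality}, $\cM$ therefore contains $(J_s^{1/2})$ and is stable under each $L_t$. Consider the algebra $\widehat\cA$ of real smooth functions $b$ such that $b\cM\subset\cM$. We claim that $\cA\subset\widehat\cA$.

Let $(u_s)\in\cM$. For each $\theta$, the function $s\mapsto u_s(\theta)$ is the product of a rational function by $\prod_{z\in Z(\theta)}(s+z)^{1/2}$. For distinct finite sets $Z$, the functions $\prod_{z\in Z}(s+z)^{1/2}$ are linearly independent over $\C(s)$, because they transform by distinct characters under analytic continuation. Hence, in the identity $\mu_\ell(u_s)=0$, the terms with a given value of $Z(\theta)$ add up to zero on their own. We may multiply each such group by a constant. This shows that $\cZ\subset\widehat\cA$.

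If $a,b\in\widehat\cA$, then $[[L_t,a],b]$ preserves $\cM$. For large $t$, this operator is the multiplication by
$$2\langle(t+R)^{-2}\nabla a,\nabla b\rangle=2\sum_{k\geq0}(-1)^k(k+1)t^{-k-2}B_k(a,b).$$
Identifying the powers of $t$, we get $\mu_\ell(B_k(a,b)u_s)=0$. So $B_k(a,b)\in\widehat\cA$, and the claim follows.

We now know that $\mu_\ell(bJ_s^{1/2})=0$ for all $b\in\cA$ and all $s,\ell>0$. Dividing by $s^{n/2}$ and letting $s\to\infty$ gives $b\in W$. Taking $s=\ell$ gives
$$\sum_{t(\gamma)=\ell}b(\theta_\gamma)=\sum_{t'(\gamma')=\ell}b(\theta_{\gamma'}).$$
Both sides are finite sums of characters of the unital algebra $\cA$. Distinct characters are linearly independent, so the same ones occur on both sides with the same multiplicities. This defines the bijection for each length $\ell$.
\end{proof}

\subsection{Recovering Taylor series}

\begin{lemm}\label{l:jets}
Let $\cC$ be a unital algebra of real smooth functions on $\Sigma$, stable under $B_0$ and $B_1$. Let $\theta,\tilde\theta\in\Sigma$ satisfy $b(\theta)=b(\tilde\theta)$ for all $b\in\cC$. Suppose that the differentials of the elements of $\cC$ span the cotangent space at $\theta$. Then there is $g\in O(d)$, viewed as a map from the sphere containing $\theta$ to the one containing $\tilde\theta$, such that $g\theta=\tilde\theta$ and $\rho\circ g-\rho$ vanishes to infinite order at $\theta$.
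\end{lemm}
\begin{proof}
Choose $a_1,\dots,a_n\in\cC$ with independent differentials at $\theta$, and let $\sG=(B_0(a_i,a_j))_{i,j}$. The function $\det\sG\in\cC$ is nonzero at $\theta$, hence at $\tilde\theta$. So the $a_i$ are coordinates near both points, and the metric has matrix $\sG^{-1}$ in these coordinates. Every element of $\cC[1/\det\sG]$ takes the same value at the two points. Moreover,
$$\frac{\partial}{\partial a_i}=\sum_j(\sG^{-1})_{ij}B_0(a_j,\cdot),\qquad\rho=\sum_{i,j}(\sG^{-1})_{ij}B_1(a_i,a_j).$$
Thus $\cC[1/\det\sG]$ is stable under the coordinate derivatives, and it contains $\rho$, the Christoffel symbols, and the components of every $\nabla^k\rho$. The linear map that matches the coordinate frames at $\theta$ and $\tilde\theta$ is an isometry, so it is induced by some $g\in O(d)$ with $g\theta=\tilde\theta$. It matches all the tensors $\nabla^k\rho$.
\end{proof}

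\section{Analytic bodies with few curvature invariants}\label{s:foliated}

This section concerns a single analytic body $K$. Over the field of quotients of analytic functions on $S$, write
$$J_s=Q_sP_s^2,$$
where $Q_s$ and $P_s$ are monic polynomials in $s$ and $Q_s$ is squarefree. Their coefficients are integral over the ring of analytic functions. They are thus analytic, since rings of analytic germs are integrally closed. Let $q$ be the degree of $Q_s$ and let $D\not\equiv0$ be its discriminant, with $D=1$ if $q\leq1$. Then
\begin{equation}\label{e:QZ}
Q_s(\theta)=\prod_{z\in Z(\theta)}(s+z)\ \text{ if }D(\theta)\neq0,\qquad\sharp Z(\theta)<q\ \text{ if }D(\theta)=0.
\end{equation}
Let $A$ be the smallest unital real algebra that contains the coefficients of $DQ_s$ and is stable under all the $B_k$. It consists of analytic functions on $S$. The \emph{rank} $r$ of $K$ is the maximal dimension of the spaces $\{\nabla a(\theta):a\in A\}$. It is attained on an open dense set $S_{\rm reg}$.

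\begin{prop}\label{p:rank}
If $r=0$, then $K$ is a ball, possibly of radius zero. If $0<r<n$, then $K$ is foliated, and if moreover $d=3$, then $K$ is a body of revolution.
\end{prop}

The rest of the section proves this proposition.

\subsection{Rank zero}
Here $Q_s$ does not depend on $\theta$. If $n=1$, then $Q_s=s+R$, so $R$ is constant and $K$ is a disk. Let $n\geq2$ and consider $\Phi$ on the whole of $\R\times S$. The preimages $(s,\theta)$ of a point $y$ correspond to the critical points $\theta$ of $p_y(\theta)=h(\theta)-y\cdot\theta$, and the Hessian at such a point is $s+R(\theta)$.

If $s$ is a root of $Q_s$, the map $\Phi(s,\cdot)$ has rank at most $d-2$ everywhere. Its image is then a compact set of Hausdorff dimension at most $d-2$, by~\cite[3.4.3]{Federer}. The complement $\Omega$ of these finitely many images is open, dense and connected. Let $I$ be a component of $\{s\in\R:Q_s\neq0\}$. On $I\times S$, the map $\Phi$ is proper over $\Omega$, and its Jacobian $Q_sP_s^2$ does not change sign. So the number of preimages in $I\times S$ of a regular value in $\Omega$ is the absolute value of a degree, and it does not depend on that regular value. For large $|y|$, the function $p_y$ has exactly two critical points. The same is therefore true for every regular value $y\in\Omega$.

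Suppose that some $R(\theta_0)$ is not scalar, and choose $s_0$ such that $s_0+R(\theta_0)$ is invertible and indefinite. For a regular value $y\in\Omega$ close to $\Phi(s_0,\theta_0)$, the function $p_y$ has a saddle point besides its maximum and its minimum. This is a contradiction. Hence $R$ is scalar everywhere, it is constant by the Codazzi equation, and $K$ is a ball by~\eqref{e:christoffel}.

\subsection{The foliation on the regular set}
From now on $0<r<n$. At a point of $S_{\rm reg}$, call \emph{horizontal} the vectors $\nabla a$ with $a\in A$, and \emph{vertical} the vectors orthogonal to all of them. Let $\cB\supset A$ be the algebra of real analytic functions on $S$ whose differential vanishes on all vertical vectors.

Near a point of $S_{\rm reg}$, choose $a_1,\dots,a_r\in A$ with independent differentials. Every element of $A$ is locally a function of $\sigma=(a_1,\dots,a_r)$. This applies to $B_0(a_i,a_j)$, so $\sigma$ is locally a Riemannian submersion for a suitable metric on its image. Let $N$ be a small connected piece of a fiber. For $y\in N$ and $v\in\R^r$, set
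$$X_v(y)=\sum_iv_i\nabla a_i(y),\qquad\Psi(y,v)=\exp_yX_v(y).$$
In a Riemannian submersion, a geodesic that starts horizontally stays horizontal and projects to a geodesic. By analytic continuation from small $v$, we deduce two facts. First, for $a\in A$ and any $v\in\R^r$, the value $a(\Psi(y,v))$ does not depend on $y$. Second, the geodesic $c_y(\tau)=\Psi(y,\tau v)$ is horizontal whenever it lies in $S_{\rm reg}$. Indeed, $c_y'\wedge\nabla b_1\wedge\dots\wedge\nabla b_r$ vanishes identically for all $b_i\in A$.

Normalize $v$ so that $X=X_v$ has unit length on $N$. Differentiating $c_y$ with respect to $y$ in a direction $V\in T_yN$ gives a Jacobi field $H$, which we call a \emph{holonomy field}. It satisfies
\begin{equation}\label{e:holonomy}
H(0)=V,\quad H'(0)=\nabla_VX,\quad H''=-H,\quad da(H)\equiv0\ \text{ for all }a\in A.
\end{equation}
We write $\sS V$ for the vertical part of $\nabla_VX$. Up to sign, $\sS$ is the shape operator of $N$, so it is symmetric.

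The next lemma follows the focal point argument of~\cite{GW,AR}. We give a proof because our foliation is so far only defined on an open set.

\begin{lemm}\label{l:mean}
The eigenvalues of $\sS$ are constant on $N$, and $\Delta\cB\subset\cB$.
\end{lemm}
\begin{proof}
The function $\mathsf d(v)=\det\big(\partial_{v_j}(a_i\circ\Psi)\big)$ is analytic, independent of $y$, and nonzero at $v=0$. We claim that $d\Psi$ is injective at $(y,\tau v)$ if $\mathsf d(\tau v)\neq0$. In this case the $da_i$ are independent at $c_y(\tau)$, so this point lies in $S_{\rm reg}$. Let $(V,\dot v)$ be in the kernel. Applying the $da_i$ gives $\dot v=0$, and thus $H(\tau)=0$. Since $H$ is vertical and vanishes at $\tau$, the vector $H'(\tau)$ is vertical. On the other hand, $\langle c_y'(\tau),Y\rangle=0$ for every local vertical field $Y$. Differentiating in $y$ and using $H(\tau)=0$ gives $\langle H'(\tau),Y\rangle=0$. So $H'(\tau)=0$, whence $H\equiv0$ and $V=0$.

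If $-\cot\tau$ is an eigenvalue of $\sS$ at $y$, then $c_y(\tau)$ is a focal point of $N$, that is, $d\Psi$ is singular at $(y,\tau v)$. The eigenvalues therefore lie in the countable set $\{-\cot\tau:\mathsf d(\tau v)=0\}$. By continuity, they are constant on $N$.

Let $u\in\cB$. Locally $u$ is a function of $\sigma$, and $\nabla u=\alpha X$ on $N$ for a constant $\alpha$ and a suitable $v$. On $N$, the function $\Delta u$ is the sum of the Laplacian of $u$ on the base and of $\alpha\tr\sS$. Hence it is constant on $N$.
\end{proof}

Apply Lemma~\ref{l:harmonics} to $\Lambda(u)=du(V)$, with $V$ vertical. It shows that the harmonic components of an element of $\cB$ lie in $\cB$. Let $E$ be the orthogonal projection of $L^2(S)$ onto the closure of $\cB$. It preserves each space of spherical harmonics, so it commutes with $\Delta$ and maps analytic functions into $\cB$. For $a\in\cB$, it commutes with the multiplication by $a$, which is selfadjoint and preserves $\cB$. Since $2B_0(a,u)=\Delta(au)-a\Delta u-u\Delta a$, it also commutes with $B_0(a,\cdot)$.

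\subsection{The support function is constant on the leaves}

\begin{lemm}\label{l:basic}
The function $h-Eh$ is linear.
\end{lemm}
\begin{proof}
Let $C=R_{h-Eh}$. We show that $C=0$. For $a\in A$, the projection $E$ commutes with
$$u\longmapsto\langle R_u\nabla a,\nabla a\rangle=B_0(a,B_0(a,u))-\tfrac12B_0(B_0(a,a),u)+B_0(a,a)u .$$
This operator maps $h$ to $B_1(a,a)\in\cB$, so it annihilates $h-Eh$. Thus $\langle CX,X\rangle=0$ for all horizontal $X$. Differentiating along horizontal geodesics gives $\nabla C(X,X,X)=0$. By the Codazzi equation and polarization, $C$ and $\nabla C$ vanish when all their arguments are horizontal.

\emph{Horizontal directions.} Let $c=c_y$ be a horizontal geodesic of unit speed and put $w=Cc'$. By the above, $w$ and $w'$ are vertical near $\tau=0$. Differentiate $\langle Cc_y',c_y'\rangle=0$ with respect to $y$. By the Codazzi equation, every holonomy field satisfies
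\begin{equation}\label{e:wH}
\langle w',H\rangle+2\langle w,H'\rangle=0 .
\end{equation}
At $\tau=0$, this says that $w'=-2\sS w$. Now choose $H(0)=w(0)$. The vertical field $w-H$ vanishes at $0$, so its derivative at $0$ is vertical. Hence $H'(0)$ is vertical, and $H'(0)=\sS w(0)=-w'(0)/2$. Differentiating~\eqref{e:wH} at $0$ and using $H''=-H$, we get $\langle w'',w\rangle=\frac32|w'|^2+2|w|^2$. In other words,
$$(|w|^2)''=5|w'|^2+4|w|^2 .$$
The origin of time can be placed at any regular point of $c$, so this identity holds on the whole great circle by analyticity. Integrating over the circle gives $w=0$. Hence $C$ annihilates horizontal vectors. Since $w'=0$ for all horizontal geodesics, polarization shows that $C'=\nabla_{c'}C$ annihilates them too.

\emph{Vertical directions.} Differentiating $Cc_y'=0$ in $y$, and then in $\tau$, gives
$$C'H+CH'=0,\qquad C''H+2C'H'-CH=0 .$$
On vertical vectors at $\tau=0$, this reads $C'=-C\sS$ and $C''=2C\sS^2+C$. With Hilbert--Schmidt norms, we get $\tr(C''C)=2|C\sS|^2+|C|^2$, that is,
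$$(|C|^2)''=6|C'|^2+2|C|^2 .$$
Integrating over the great circle again gives $C=0$ along $c$. As $r>0$, every point of $S_{\rm reg}$ lies on such a geodesic.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{p:rank}]
After a translation of $K$, we have $h\in\cB$. The homogeneous polynomials whose restriction to $S$ lies in $\cB$ span a unital algebra that contains $|y|^2$. By Lemma~\ref{l:mean}, it is stable under $\Delta_{\R^d}$. By Theorem~\ref{t:MR}, its level sets form a partition of $\R^d$ into compact, pairwise equidistant submanifolds. One of them contains $N$, which has dimension $n-r>0$.

Each $h_k$ lies in $\cB$, so $h$ is constant on each level set $F\subset S$. The function
$$y\longmapsto\max_{\theta\in F}y\cdot\theta=\tfrac12\big(|y|^2+1-\dist(y,F)^2\big)$$
is constant on every level set. Hence $K=\{y:y\cdot\theta\leq h(\theta)\text{ for all }\theta\in S\}$ is a union of level sets, and it is foliated.

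If $d=3$, the local fibers of $\sigma$ are parallel curves of constant geodesic curvature, by Lemma~\ref{l:mean}. They are arcs of circles with a common axis. The rotation field about this axis annihilates $h$ on an open set, and thus everywhere.
\end{proof}

\section{Proofs of Theorems~\ref{t:generic} and~\ref{t:analytic}}\label{s:proofs}

\subsection{Generic smooth bodies}\label{ss:generic}
Let $\delta$ be the product of the discriminant of the polynomial $J_s$ by $\det\big(B_0(\tr R^i,\tr R^j)\big)_{1\leq i,j\leq n}$. It is nonzero exactly where the principal radii are distinct and have independent differentials. We define $\mathcal G$ by two conditions:
\begin{itemize}
\item[(G1)] $\delta$ has no zero of infinite order;
\item[(G2)] for some $M$, the map $\cI=(\rho,\Delta\rho,\dots,\Delta^M\rho)$ embeds $S$ in $\R^{M+1}$.
\end{itemize}

\begin{lemm}
The set $\mathcal G$ is open and dense.
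\end{lemm}
\begin{proof}
Both conditions are open, as $S$ is compact. For density, we may start from a finite sum $h$ of spherical harmonics with $R>0$. For each $1\leq i\leq d$, add to $h$ small nonzero multiples of four zonal harmonics $Y_k(\theta_i),\dots,Y_{k+3}(\theta_i)$ in the coordinate $\theta_i$. Choose the $4d$ degrees to be distinct, at least $2$, and larger than the degree of $h$. Each of these harmonics is then a linear combination of the $\Delta^j\rho$. By the three-term recurrence, so are $\theta_iY_{k+1}$ and $\theta_iY_{k+2}$. Since $Y_{k+1}$ and $Y_{k+2}$ have no common zero, $\theta_i$ is a smooth function of $\cI$ for large $M$. This gives (G2).

The value of $\delta$ at a fixed point is a polynomial in the $3$-jet of $h$. This polynomial is not zero: take $R$ with distinct eigenvalues in an orthonormal eigenbasis $(e_i)$, and $\nabla R=\sum_ie_i^{\otimes3}$. A further small polynomial perturbation of $h$ makes $\delta$ a nonzero analytic function, which gives (G1).
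\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
Let $(K',\Gamma')$ be isospectral to $(K,\Gamma)$, and let $\gamma\mapsto\gamma'$ be the bijection of Theorem~\ref{t:matching}. Call $\gamma$ \emph{good} if $\delta(\theta_\gamma)\neq0$. By (G1), the closed set $\{\delta=0\}$ has measure zero. By equidistribution, the good points have density one in $\Gamma$. The bijection preserves lengths, so their partners have density one in $\Gamma'$. In particular, the corresponding normals $\theta_{\gamma'}$ are dense in $S'$.

Let $R_1\leq\dots\leq R_n$ be the principal radii. If $\chi\in C_c^\infty(\{z_1<\dots<z_n\})$, the functions $\chi(R_1,\dots,R_n)R_i$ belong to $\cZ$. Hence Lemma~\ref{l:jets} applies to $\cA$, $\theta_\gamma$ and $\theta_{\gamma'}$ for every good $\gamma$. It shows that $\cI$, and the products $B_0(\cI_i,\cI_j)$ of its components, take the same values at $\theta_\gamma$ and $\theta_{\gamma'}$. By density, $\cI'(S')\subset\cI(S)$. By (G2), the map $f=\cI^{-1}\circ\cI':S'\to S$ is smooth, and by density again
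$$\langle\nabla(\cI_i\circ f),\nabla(\cI_j\circ f)\rangle=\langle\nabla\cI_i,\nabla\cI_j\rangle\circ f .$$
The $d\cI_i$ span each cotangent space, so $f$ is a local isometry between unit spheres. It is thus an element of $O(d)$, and $\rho'=\rho\circ f$.

By~\eqref{e:christoffel}, after moving the second pair we may suppose that $K'=K$ and $f=\Id$. For good $\gamma$, we then have $\theta_{\gamma'}=\theta_\gamma$ and $t(\gamma')=t(\gamma)$, that is, $\gamma'=\gamma$. So $\Gamma\cap\Gamma'$ has density one in both lattices. Being a coset of a subgroup, it equals both.
\end{proof}

\subsection{Analytic bodies}
We now prove Theorem~\ref{t:analytic}. Sunada equivalent pairs are isospectral, because $\dist(\cdot,K)$ is invariant under $G_K$. Conversely, let $(K',\Gamma')$ be isospectral to $(K,\Gamma)$.

\subsubsection{The second body is analytic}
By Theorem~\ref{t:duality}, we have $\int_S\rho=\int_{S'}\rho'$ and $\int_S\rho\Delta^j\rho=\int_{S'}\rho'\Delta^j\rho'$ for all $j$. Hence $\sum_k\omega_k^{2j}\|\rho_k\|^2=\sum_k\omega_k^{2j}\|\rho_k'\|^2$. Summing over $j$, we get for small $\varepsilon>0$
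$$\sum_k\cosh(\varepsilon\omega_k)\|\rho_k'\|^2=\sum_k\cosh(\varepsilon\omega_k)\|\rho_k\|^2<\infty .$$
So $\rho'=(\Delta+n)h'$ is analytic, and so is $h'$. The case $j=1$ also shows that, if one of $\rho,\rho'$ is constant, then they are equal. Thus, if one body is a ball, the other is a ball of the same radius.

\subsubsection{The bodies are congruent}\label{sss:congruent}
We use the notation of Section~\ref{s:foliated} for both bodies. If $q>q'$, the function equal to $D$ on $S$ and to $0$ on $S'$ lies in $\cZ$, by~\eqref{e:QZ}. By Theorem~\ref{t:matching}, $D$ would vanish on the dense set of all $\theta_\gamma$, which is absurd. By symmetry, $q=q'$. By~\eqref{e:QZ} again, the coefficients of $DQ_s$ on $\Sigma$ belong to $\cZ$. Let $\cC\subset\cA$ be the smallest unital algebra that contains them and is stable under the $B_k$. Its restrictions to $S$ and $S'$ are $A$ and $A'$.

If $r=n$, apply Lemma~\ref{l:jets} to $\cC$, to some $\theta_\gamma\in S_{\rm reg}$ and to $\theta_{\gamma'}$. By analyticity, $\rho'\circ g=\rho$, and the bodies are congruent by~\eqref{e:christoffel}. The same holds if $r'=n$. We have already dealt with balls, which are foliated by concentric spheres. By Proposition~\ref{p:rank}, only one case remains: $d=3$, and $K,K'$ are bodies of revolution other than balls.

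In that case $q=2$, so $\rho\in\cC[1/D]$ and $|\nabla\rho|^2\in\cC[1/D]$. Choose $\gamma$ such that $D$ and $\nabla\rho$ do not vanish at $\theta_\gamma$. Then they do not vanish at $\theta_{\gamma'}$. On each sphere, let $\varphi\in(0,\pi)$ be the angle to the axis, oriented so that $\partial_\varphi\rho>0$ at the chosen point. With the origin on the axis, the principal radii are $R_m=h+\partial_\varphi^2h$ and $R_p=h+\cot\varphi\,\partial_\varphi h$. Near the two points, we have $(R_m-R_p)^2=D$ and
$$\partial_\varphi=\frac{B_0(\rho,\cdot)}{|\nabla\rho|},\qquad R_m=\frac{B_1(\rho,\rho)}{|\nabla\rho|^2},\qquad R_p=\rho-R_m,\qquad\cot\varphi=\frac{\partial_\varphi R_p}{R_m-R_p}.$$
Hence $\cot\varphi$ and all the $\partial_\varphi^j\rho$ lie in the algebra generated by $\cC$, $1/D$ and $|\nabla\rho|^{\pm1}$. They take the same values at the two points. So $\rho$ and $\rho'$ are the same analytic function of $\varphi$, and again there is $g\in O(3)$ with $g\theta_\gamma=\theta_{\gamma'}$ and $\rho'\circ g=\rho$.

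\subsubsection{The lattices}
Move the second pair so that $K'=K$, and put the origin at a fixed point of the compact group $G=G_K$. Then $h$ is $G$-invariant and, by~\eqref{e:christoffel}, $G=\{g\in O(d):\rho\circ g=\rho\}$. We identify a function on $S$ with the function on $\Sigma$ that equals it on both copies. In this way $A=\cC\subset W$.

The elements of $A$ are $G$-invariant. Moreover, there is a nonzero $b_0\in A$ such that two points of $\{b_0\neq0\}$ that are not separated by $A$ lie in the same orbit. If $r=n$, take a nonzero Gram determinant and use Lemma~\ref{l:jets}. For a body of revolution, take $b_0=D^5|\nabla\rho|^2$ and use the argument of \S\ref{sss:congruent}. For a ball, take $b_0=1$. By the Stone--Weierstrass theorem, the uniform closure of $A$ contains $b_0u$ for every continuous invariant function $u$. So $A$ is dense in the invariant part of $L^2(S)$. By finite dimensionality, every invariant spherical harmonic of degree $k$ is then the component $b_k$ of some $b\in A$.

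For $b\in A$, Theorem~\ref{t:duality} gives $\nu_\lambda(\Delta^jb)=0$ for all $j$. By Lemma~\ref{l:harmonics}, $\nu_\lambda$ annihilates all invariant harmonics, hence all smooth invariant functions. Applying this to $e^{-i\lambda h}u$, with $u$ smooth and invariant, we obtain
$$\sum_{\xi\in\Gamma^*,\,|\xi|=\lambda}c_\xi u(\xi/\lambda)=\sum_{\xi\in\Gamma'^*,\,|\xi|=\lambda}c'_\xi u(\xi/\lambda),\qquad\lambda>0 .$$
We also have $c_0=c_0'$. By~\eqref{e:poisson}, $\sum_\Gamma F=\sum_{\Gamma'}F$ for every $G$-invariant $F\in C_c^\infty(\R^d)$. Take $F$ equal to $1$ on a given orbit and supported close to it. This shows that the orbit contains as many points of $\Gamma$ as of $\Gamma'$, and completes the proof of Theorem~\ref{t:analytic}.\qed

\begin{rema}
If $\delta\not\equiv0$, then $Q_s=J_s$ and $r=n$. The proof above therefore gives the criterion stated after Theorem~\ref{t:analytic}.
\end{rema}

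\section{The Hopf map and proof of Theorem~\ref{t:example}}\label{s:example}

Write $\R^d=\mathbb H\times\mathbb H\times\R^{d-8}$, where $\mathbb H$ denotes the quaternions. For $y=(u,v,z)$, set
$$\pi(y)=\big(|u|^2-|v|^2,\ 2u\bar v\big)\in\R\times\mathbb H=\R^5 .$$
This map is onto and $|\pi(y)|=|u|^2+|v|^2$. Its components are $\pi_i(y)=P_iy\cdot y$, $0\leq i\leq4$. Here $P_0y=(u,-v,0)$, and $P_1,\dots,P_4$ are the maps $y\mapsto(ev,\bar eu,0)$ for $e=1,\mathbf i,\mathbf j,\mathbf k$. A direct computation gives
\begin{equation}\label{e:clifford}
\nabla_{\R^d}\pi_i\cdot\nabla_{\R^d}\pi_j=4|\pi|\delta_{ij},\qquad\tr(P_0P_1P_2P_3P_4)=-8 .
\end{equation}
Let $\kappa=\operatorname{diag}(1,1,-1,-1,-1)$ be the conjugation of the second factor of $\R\times\mathbb H$. Let $\mathbf 1=(1,\dots,1)\in\R^5$, $M=\operatorname{diag}(-2,-1,0,1,2)$ and $\phi(p)=\mathbf 1\cdot p+Mp\cdot p$. For small $\varepsilon>0$, the functions
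$$h=1+\varepsilon\,\phi\circ\pi,\qquad h'=1+\varepsilon\,\phi\circ\kappa\circ\pi\qquad\text{on }S$$
are the support functions of two positively curved analytic bodies $K$ and $K'$, both symmetric about $0$.

\subsection{The bodies are not congruent}
Otherwise $h'\circ g=h$ for some $g\in O(d)$. Put $\tilde\pi=\kappa\circ\pi\circ g$, which also satisfies the first identity in~\eqref{e:clifford}. The polynomials $\mathbf 1\cdot\pi$ and $M\pi\cdot\pi$ are harmonic, because the $P_i$ and $M$ are traceless. Comparing the components of degrees $2$ and $4$, we get
$$\mathbf 1\cdot\tilde\pi=\mathbf 1\cdot\pi,\qquad M\tilde\pi\cdot\tilde\pi=M\pi\cdot\pi .$$
The norms of the gradients in the first equality give $|\tilde\pi|=|\pi|$. For $p\in\R^5$, the scalar product of the gradients of $p\cdot\pi$ and $M\pi\cdot\pi$ is $8|\pi|\,Mp\cdot\pi$. So $p\cdot\tilde\pi=p\cdot\pi$ implies $Mp\cdot\tilde\pi=Mp\cdot\pi$. The vectors $M^j\mathbf 1$ span $\R^5$, whence $\tilde\pi=\pi$. This means that $g^{-1}P_ig=\pm P_i$, with exactly three minus signs. The trace in~\eqref{e:clifford} would then equal its opposite, which is a contradiction.

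\subsection{The orthospectra agree}
The distance $\dist(y,K)$ is the positive part of $\max_{\theta\in S}(y\cdot\theta-h(\theta))$. Write $\theta=(a,b,\zeta)$. Replacing $\theta$ by $(ae,be,\zeta)$, where $e$ is a unit quaternion, does not change $\pi(\theta)$. The maximum of $y\cdot\theta$ over these replacements is
$$|\bar ua+\bar vb|+z\cdot\zeta=\Big(\frac{|\pi(y)||\pi(\theta)|+\pi(y)\cdot\pi(\theta)}2\Big)^{1/2}+z\cdot\zeta .$$
The couple $(\pi(\theta),\zeta)$ ranges over $\{(p,\zeta):|p|+|\zeta|^2=1\}$, which is invariant under $\kappa$. Hence there is a function $F$ such that
$$\dist(y,K)=F(\pi(y),z),\qquad\dist(y,K')=F(\kappa\pi(y),z).$$
It remains to see that, for every $p\in\R^5$, the fibers of $\pi$ over $p$ and $\kappa p$ contain the same number of points of $\Z^8$. Knowing $\pi(u,v)$ amounts to knowing $|u|^2$, $|v|^2$ and $u\bar v$. With $w=\bar v$, Theorem~\ref{t:example} thus follows from the next lemma, in which $\mathcal L=\Z^4\subset\mathbb H$.

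\begin{lemm}
Let $\alpha,\beta\geq0$ be integers and let $x\in\mathcal L$. The number of $(u,w)\in\mathcal L^2$ with $|u|^2=\alpha$, $|w|^2=\beta$ and $uw=x$ does not change when $x$ is replaced by $\bar x$.
\end{lemm}
\begin{proof}
We may suppose that $\alpha\beta=|x|^2\neq0$. Let $\cO\supset\mathcal L$ be the Hurwitz order. We use the following standard facts~\cite[Ch.~11 and 13]{Voight}. The ring $\cO$ has $24$ units, and its right ideals are principal. For an odd prime $p$, the ring $\cO_p=\cO\otimes\Z_p$ is isomorphic to $M_2(\Z_p)$, and conjugation corresponds to the adjugate. The ring $\cO_2$ is the valuation ring of a division algebra.

We first count factorizations in $\cO$. They fall into classes $\{(ue,e^{-1}w):e\in\cO^\times\}$, which correspond bijectively to the right ideals $u\cO$ of index $\alpha^2$ that contain $x$. The number of such ideals is the product over $p$ of the analogous numbers for $\cO_p$. Each local number depends only on the double coset $\cO_p^\times x\cO_p^\times$. This double coset contains $\bar x$. Indeed, for odd $p$, a $2\times2$ matrix and its adjugate have the same elementary divisors, and for $p=2$, the elements $x$ and $\bar x$ have the same valuation. So $x$ and $\bar x$ have the same number of classes.

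We now count the factorizations in $\mathcal L$ within one class. The elements of even norm form a two-sided ideal of $\cO$ with quotient $\mathbb F_4$. The subring $\mathcal L$ is the preimage of $\mathbb F_2$, and $\cO^\times\to\mathbb F_4^\times$ is onto with fibers of size $8$. If $\alpha$ and $\beta$ are even, all $24$ members of the class lie in $\mathcal L^2$. If $\alpha$ is odd, exactly $8$ units $e$ satisfy $ue\in\mathcal L$. For those, $ue$ reduces to $1$, so $e^{-1}w$ has the same reduction as $x$ and lies in $\mathcal L$. The case of odd $\beta$ is symmetric. Each class thus contributes a number that depends only on $\alpha$ and $\beta$.
\end{proof}

\end{document}
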